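\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of density of hyperbolicity]{A short proof of density of hyperbolicity for real transcendental entire functions and circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rempe-Gillen and van Strien proved density of hyperbolicity for (i) real transcendental entire functions that are bounded on the real line and have finitely many singular values, all real, and (ii) the analogous self-maps of the punctured plane. We give a shorter proof. It imports the same two rigidity theorems for real-analytic maps of the interval and the circle, but replaces the rigidity theory near infinity by a time average in the pullback argument. For unbounded functions it gives density of real-hyperbolicity with no sector condition and no bound on criticality, as those authors conjectured.
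\end{abstract}

\maketitle

\section{Introduction}

The best understood one-dimensional maps are the \emph{hyperbolic} ones, for which every singular orbit tends to an attracting cycle. A basic problem is to decide whether they are dense in a given parameter space. The answer is positive for real quadratic maps, by Lyubich \cite{Ly} and by Graczyk and \'Swi\k{a}tek \cite{GS}. It is also positive for real polynomials and for smooth maps of the interval or circle, by Kozlovski, Shen and van Strien \cite{KSS1,KSS2}.

Applied to a transcendental map, these theorems give a perturbation outside its own family. Thus they do not cover the Arnol'd maps $t\mapsto t+a+b\sin(2\pi t)$, or the maps $x\mapsto a\sin x+b\cos x$. Rempe-Gillen and van Strien \cite{RS} proved density of hyperbolicity in these families and in a large class of similar ones. We know of no other proof, although a result for analytic families is announced in \cite{CS2}. Our purpose is to simplify their argument and, in doing so, to remove its geometric hypotheses.

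\subsection*{Statement of results}
We treat two settings together.
\begin{enumerate}
\item[(i)] $X=\C$, $\Gamma=\R$, and $G$ is the group of maps $z\mapsto az+b$ with $a>0$, $b\in\R$.
\item[(ii)] $X=\C\setminus\{0\}$, $\Gamma=S^1$, and $G$ is the group of rotations.
\end{enumerate}
For a holomorphic map $f\colon X\to X$, the set $S(f)$ of \emph{singular values} is the smallest closed subset of $X$ over whose complement $f$ is a covering. Let $\cS$ be the class of transcendental $f$ such that $f(\Gamma)\subset\Gamma$ and $S(f)$ is a finite subset of $\Gamma$.

A point of $\Gamma$ is \emph{trapped} if its orbit converges to an attracting cycle or \emph{escapes}, that is, tends to infinity. Otherwise it is \emph{free}. The map $f$ is \emph{real-hyperbolic} if all its singular values are trapped. For circle maps, and for functions bounded on $\R$, this means that $f$ is hyperbolic. A homeomorphism is \emph{symmetric} if it commutes with reflection in $\Gamma$ and preserves the orientations of $X$ and $\Gamma$.

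\begin{thm}[Perturbation of a single map]\label{thm:perturb}
For every $f\in\cS$ there are symmetric quasiconformal homeomorphisms $\phi,\psi$ of $X$, arbitrarily close to the identity, such that $\psi\circ f\circ\phi^{-1}$ belongs to $\cS$ and is real-hyperbolic.
\end{thm}

\begin{thm}[Density in families]\label{thm:families}
Let $N$ be a topological manifold of dimension $n$, and let $(f_\lambda)_{\lambda\in N}$ be a family in $\cS$, continuous for locally uniform convergence. Suppose that $\#S(f_\lambda)\le n$ for all $\lambda$, and that no two members are conjugate by an element of $G$.

Then $N'=\{\lambda:\#S(f_\lambda)=n\}$ is open and dense in $N$, and the real-hyperbolic parameters in $N'$ form an open and dense subset of $N$.
\end{thm}

These results give the density theorems \cite[Theorems 1.1, 1.2, 1.6 and 1.10]{RS}. For functions unbounded on $\R$, that paper assumes either a sector condition or bounded criticality, and conjectures that neither is needed.

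\begin{remark}
In \cite{RS} the set of all hyperbolic parameters is stated to be open. This holds when $\#S(f_\lambda)$ is constant, but can fail at points outside $N'$. The family $a+b\cos z+c\cos 2z$, for $(a,b,c)$ near $(0,2\pi,0)$, satisfies our hypotheses with $n=3$, and $2\pi\cos z$ is hyperbolic. For $c\ne0$ there is a third critical value $a-c-b^2/(8c)$. As $c\to0$ its image sweeps repeatedly across the real range of the map. So it lands on the repelling fixed point in $(0,\pi/2)$ for arbitrarily small $c$.
\end{remark}

\subsection*{The proof and its relation to earlier work}
We use two deep theorems about real-analytic maps of a compact interval or the circle (Theorems \ref{thm:qs} and \ref{thm:lf}). They are not proved here, nor in \cite{RS}, which imports them in the same way. We also keep the general plan of \cite{KSS1,RS}: impose analytic relations on the singular orbits until rigidity is contradicted.

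The simplification is in the passage from $\Gamma$ to $X$. In \cite{RS}, a quasiconformal conjugacy is built using Rempe's theory of dynamics near infinity \cite{Re}. It is then shown to be conformal by excluding invariant line fields on four parts of the Julia set. The escaping set requires \cite{Re} again. The orbits that accumulate on escaping singular orbits require a delicate blow-up argument, and they are the reason for the extra hypotheses.

We do not study line fields on these two sets. Instead we start the pullback argument from a map whose dilatation at $z$ is small whenever $z$, $f(z)$ and $f^2(z)$ are large. An orbit in either set is in this position at a set of times of density one. Averaging over time shows directly that the limit is conformal there. This is the main new step; compare the question in \cite[\S8.6]{BR}. We also need neither the global structure of parameter space, nor its quotient by $G$, nor the structure theory of analytic sets.

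Several ingredients are known, and we prove them in the form we need. The pullback argument is due to Thurston and Sullivan. Estimate \eqref{eq:EL} and the parameter space come from Eremenko and Lyubich \cite{EL}. Lemma \ref{lem:radial} is a case of results in \cite{RS0,MR}, by the method of \cite[Chapter 3]{Mc}. Lemma \ref{lem:universal} recasts the line complex argument of \cite{RS}, and Lemma \ref{lem:regular} uses Shishikura's surgery \cite{Shi}, as \cite{RS} does. The shadowing in Lemma \ref{lem:escape} is an elementary real case of the construction in \cite{Re}. We do not reprove the quasiconformal rigidity theorems of \cite{RS}, which allow parabolic cycles.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection*{Organisation of the paper}
This section collects what we need from real dynamics. Sections \ref{sec:initial} and \ref{sec:rigidity} prove a rigidity theorem for pairs of maps. Section \ref{sec:parameter} constructs a local parameter space, and Section \ref{sec:density} proves Theorems \ref{thm:perturb} and \ref{thm:families}.

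\subsection*{Conventions}
The \emph{ends} of $X$ are $\infty$ in case (i), and $0,\infty$ in case (ii). A \emph{lap} is a component of the complement in $\Gamma$ of the critical points. On the circle, statements about order, signs and laps refer to lifts to $\R$, chosen continuously in any parameters.

Two symmetric homeomorphisms that agree on a nonempty closed set $E\subset\Gamma$ are isotopic relative to $E$ through symmetric homeomorphisms. To see this, interpolate in the gaps of $E$ and use the Alexander trick on each side of $\Gamma$. If $g\circ\phi=\psi\circ f$ and $S(f)\subset E$, then such an isotopy starting at $\psi$ lifts to an isotopy relative to $f^{-1}(E)$ starting at $\phi$.

Let $f\in\cS$. Every attracting or parabolic basin contains a singular value, so there are finitely many such cycles and they lie on $\Gamma$. We write
\begin{itemize}
\item $C(f)$ for the set of critical points on $\Gamma$ and attracting periodic points;
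\item $O(f)=\bigcup_{n\ge0}f^n(S(f))$, $P(f)=\overline{O(f)}$ and $Z(f)=C(f)\cup O(f)$;
\item $K(f)$ for the closure of the set of free points of $O(f)$.
\end{itemize}

The set $O(f)$ has at least $\dim G$ points, so an element of $G$ is determined by its values there. Indeed $S(f)\neq\emptyset$, and a transcendental entire function with a single singular value omits that value.

In case (ii), $f$ has a critical point on the circle. Otherwise its lift would be a diffeomorphism of $\R$ whose inverse continues to both half-planes. That inverse would be entire and injective, hence affine.

\subsection*{Two theorems from real dynamics}
Call a real-analytic map $F\colon I\to I$ \emph{admissible} if it has no parabolic cycle, and either $I$ is a compact interval with $F(\partial I)\subset\partial I$, or $I$ is the circle and $F$ has a periodic point.

\begin{thm}[Quasisymmetric rigidity]\label{thm:qs}
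Let $h$ be an increasing topological conjugacy between admissible maps which matches their critical points, preserving orders. Then the restriction of $h$ to the complement of the attracting basins extends to a quasisymmetric homeomorphism.
\end{thm}

This is due to Clark and van Strien \cite[Theorem 1.1]{CS1}; see also \cite[\S1]{CST}. An \emph{invariant line field} is a measurable Beltrami coefficient $\nu$ such that $|\nu|=1$ and $F^*\nu=\nu$ almost everywhere on a forward invariant set of positive area.

\begin{thm}[No line fields near the real dynamics]\label{thm:lf}
Let $F\colon I\to I$ be admissible, and extend it holomorphically to a neighbourhood of $I$. The set of points whose orbits converge to $I$, but not to an attracting cycle, supports no invariant line field.
\end{thm}

This rests on the complex bounds of \cite{CST,CS1} and the line field results of \cite{Sh,KS}; see also \cite{CDKS}. The polynomial case is stated in \cite[\S1]{CST}. The local form above is the one that \cite[\S3, \S9]{RS} takes from this literature.

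\subsection*{Real dynamics near infinity}
In this subsection $f\in\cS$ is entire. Choose $R=e^r$ larger than $|s|$ for all $s\in S(f)$, and larger than $|f|$ on the closed unit disc. Each component of $\{|f|>R\}$ is a universal cover of $\{|z|>R\}$.

Suppose that $x\in\R$ and $|f(x)|>R$, and let $\sigma,\tau$ be the signs of $x$ and $f(x)$. Continuing the inverse branch at $x$, we obtain a holomorphic function $L=L^\sigma_f$ on $\{\re t>r\}$ such that
\[ f(\sigma e^{L(t)})=\tau e^t . \]
It is real for real $t$, has positive real part, and $e^L$ is injective. So $\{x\in\R:|f(x)|>R\}$ consists of at most two rays, on which $f$ has no critical points. The image of $L$ contains no disc of radius greater than $\pi$, so Koebe's theorem gives
\begin{equation}\label{eq:EL}
|L'(t)|\le\frac{4\pi}{\re t-r}.
\end{equation}

In particular, $|f(x)|\ge x^2$ whenever $x$ is real and $|f(x)|$ is large. If $f$ is unbounded near an end of $\R$, it maps this end to an end. Call an end \emph{escaping} if this can be repeated forever. Points near such an end escape. An unbounded real orbit contains three consecutive large points, and the first of them is near an escaping end. Hence every real orbit is bounded or escapes, the trapped set is open, and $K(f)$ is a compact set of free points.

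If $x,y$ are near the same escaping end and $|x|<|y|$, then
\begin{equation}\label{eq:separate}
\log|f^n(y)|\big/\log|f^n(x)|\to\infty .
\end{equation}
Indeed, call these logarithms $t_n'$ and $t_n$. By \eqref{eq:EL}, $t_n'-t_n$ at least doubles at each step, and it is at most $4\pi\log\frac{t'_{n+1}-r}{t_{n+1}-r}$.

\begin{lem}[A compact model]\label{lem:model}
Every bounded set of reals lies in the interior of a closed interval $I\subset\R$, possibly unbounded, with the following properties.
\begin{enumerate}
\item[(a)] $f(I)$ and $f^2(\R)$ lie in the interior of $I$.
\item[(b)] In a suitable analytic coordinate, $f|_I$ extends to a real-analytic self-map $\hat f$ of a compact interval which preserves the boundary.
\item[(c)] The extension adds no critical points, and no cycles except hyperbolic ones on the boundary. The points of $I$ attracted to the boundary are the escaping points.
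\end{enumerate}
An increasing conjugacy $h\colon\R\to\R$ from $f$ to $g\in\cS$ which matches critical points induces a conjugacy between the models built on $I$ and $h(I)$.
\end{lem}

\begin{proof}
If both ends escape, take $I=\R$. If only one does, say $+\infty$, then $f$ is bounded below; take $I=[a,\infty)$ with $a<\inf f$. If neither does, then, after a reflection if necessary, $f$ is bounded above and bounded near $-\infty$. Take $I=[a,b]$ with $b>\sup f$ and $a<\inf_{x\le b}f(x)$. Finite endpoints are chosen large and not critical.

Extend $f|_I$ to a smooth map $F\colon\R\to\R$ that takes each component of $\R\setminus I$ diffeomorphically onto a ray, with $\dist(F(x),I)\le\frac12\dist(x,I)$. Every orbit enters the interior of $I$. Pulling back the analytic structure from there makes $F$ analytic.

Near each end, $F$ is now a diffeomorphism onto a neighbourhood of an end. Near a periodic end the return map has no fixed points, so its orbit space is an analytic circle, isomorphic to $\R/\Z$. Thus the return map is $\xi\mapsto2^{\pm1}\xi$ in some analytic coordinate $\xi>0$. Add the end as $\xi=0$, and pull this coordinate back to the other end if that maps to it. The resulting analytic manifold is isomorphic to $[0,1]$, which gives $\hat f$. Finally, $h|_I$ extends over the new laps by pulling back.
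\end{proof}

\subsection*{Intervals without critical points}
We return to both settings. Call $f\in\cS$ \emph{regular} if it has no parabolic cycle and, in case (ii), has a periodic point on the circle. Then $\hat f$, respectively $f|_{S^1}$, is admissible.

\begin{lem}[Homtervals]\label{lem:homterval}
Let $f$ be regular, and let $J\subset\Gamma$ be a nondegenerate compact interval none of whose iterates contains a critical point. Then $J$ contains a trapped point. If its endpoints are free, some iterate of $J$ contains an attracting periodic point.
\end{lem}

\begin{proof}
Real-analytic maps have no wandering intervals, so every point of $J$ converges to a cycle of $\hat f$ or $f|_{S^1}$; see \cite[Lemma II.3.1 and Theorem IV.A]{MS} and \cite{SV}. Only countably many points converge to repelling cycles, so some point $x\in J$ is trapped.

If the endpoints are free, the component $W$ of the trapped set containing $x$ lies in $J$. Each $f^n(W)$ is a bounded interval with free endpoints, so it is again a component of the trapped set. Hence $x$ does not escape, and $f^n(W)$ contains an attracting periodic point for large $n$.
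\end{proof}

\section{From combinatorics to a quasiconformal map}\label{sec:initial}

\begin{defn}[Matched maps]\label{def:matched}
Two regular maps $f,g\in\cS$ are \emph{matched} if the following conditions hold.
\begin{enumerate}
\item[(a)] $g\circ\phi=\psi\circ f$ for symmetric quasiconformal maps $\phi,\psi$, with $\psi=\id$ near the ends of $X$.
\item[(b)] There is an increasing bijection $h\colon Z(f)\to Z(g)$ with $h\circ f=g\circ h$, equal to $\phi$ on critical points and to $\psi$ on singular values. Attracting cycles, attracted singular values and escaping singular values of $f$ and $g$ correspond under $h$.
\item[(c)] Near the attracting cycles, $h$ extends to a symmetric conformal conjugacy.
\item[(d)] For each escaping $s\in S(f)$, we have $\log|g^n(h(s))|\asymp\log|f^n(s)|$ as $n\to\infty$.
\end{enumerate}
\end{defn}

Here $\asymp$ means that the ratio is bounded above and away from zero. In this section and the next, $f$ and $g$ are matched, $P=P(f)$ and $K=K(f)$.

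\begin{lem}[The conjugacy on $\Gamma$]\label{lem:real}
The map $h$ extends to an increasing conjugacy $\Gamma\to\Gamma$, and $h|_K$ extends to a quasisymmetric homeomorphism of $\Gamma$.
\end{lem}

\begin{proof}
Extend $h$ to small invariant intervals around the attracting cycles, using (c). Extend it also to invariant rays at the periodic escaping ends, by choosing it on a fundamental interval; such an interval contains only finitely many points of $Z(f)$. We obtain an increasing conjugacy on a forward invariant set $Z'$, which every trapped orbit enters.

The endpoints of the image of a lap are singular values or ends, and $\phi$ matches the laps of $f$ with those of $g$. So $h$ lifts, lap by lap, to an increasing conjugacy on $\Gamma\cap\bigcup_nf^{-n}(Z')$. This set and its counterpart for $g$ are dense by Lemma \ref{lem:homterval}, so $h$ extends to a homeomorphism of $\Gamma$. By (a), it preserves the orders of critical points. Now apply Theorem \ref{thm:qs}, using Lemma \ref{lem:model} in the entire case.
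\end{proof}

\begin{lem}[The initial map]\label{lem:initial}
There is a symmetric quasiconformal homeomorphism $\theta_0$ of $X$ which agrees with $h$ on $P$ and is conformal near the attracting cycles. Moreover, its complex dilatation $\mu_0(z)$ tends to $0$ when $z$, $f(z)$ and $f^2(z)$ all tend to the ends of $X$.
\end{lem}

\begin{proof}
We first define $\theta_0$ near the ends. If no singular value escapes, we use the identity. Otherwise $X=\C$. Take $R$ as in Section \ref{sec:prelim} for both maps, and so large that $\psi=\id$ on $\{|z|\ge R\}$. Then $\phi$ is conformal on $\{|f|>R\}$.

Let $\psi_1$ be a symmetric quasiconformal map equal to $\psi$ on $S(f)$ and to $\phi$ near $\infty$. It lifts to a symmetric quasiconformal map $\phi_1$ with $g\circ\phi_1=\psi_1\circ f$. The map $\phi_1$ is conformal at $z$ whenever $f(z)$ and $f^2(z)$ are large.

Let $x_n=f^n(s)$ be an escaping singular orbit, and put $y_n=h(x_n)$. For large $n$, write $L_n=L_g^\sigma$, where $\sigma$ is the sign of $x_n$. Then
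\begin{align*}
\log|y_n|&=L_n(\log|y_{n+1}|),\\
\log|\phi(x_n)|&=L_n(\log|x_{n+1}|),\\
\log|\phi_1(x_n)|&=L_n(\log|\phi(x_{n+1})|).
\end{align*}
By (d) and \eqref{eq:EL}, the first two lines differ by $O(1)$. Using this with $n+1$ in place of $n$, and \eqref{eq:EL} again, we see that the first and third lines differ by $o(1)$. Thus $\phi_1(x_n)/y_n\to1$.

The large points $y\in O(g)$ lie on finitely many orbits. Consecutive ones on a ray are images of consecutive ones, and $g$ at least doubles logarithmic distances there. So the discs $\{|z-y|<|y|/2\}$ are pairwise disjoint for large $y$. A bump function in each disc gives a symmetric quasiconformal map $\alpha$, with dilatation tending to $0$ at $\infty$, such that $\alpha(\phi_1(x))=h(x)$ for all large $x\in P$. Near $\infty$ we put $\theta_0=\alpha\circ\phi_1$.

Near the attracting cycles we use (c). Only finitely many trapped points of $P$ remain, and near each we use an element of $G$. The trapped part of $P$ meets only finitely many components of $\Gamma\setminus K$. So $K$ is covered by finitely many disjoint closed arcs with endpoints in $K$ (or by the whole circle) which contain no trapped point of $P$. Near these arcs we use the Beurling--Ahlfors extension of the quasisymmetric map from Lemma \ref{lem:real}.

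We now have symmetric quasiconformal embeddings near finitely many disjoint compact subsets of the sphere. Their images are disjoint and occur in the same order along $\Gamma$. Quasiconformal interpolation on one side of $\Gamma$ \cite[\S2.3]{BF}, followed by reflection, gives $\theta_0$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\begin{thm}[Matched maps are conformally conjugate]\label{thm:rigidity}
The maps $f$ and $g$ are conjugate by an element of $G$ that agrees with $h$ on $P$.
\end{thm}

We need two lemmas. The first is what replaces the study of line fields near infinity.

\begin{lem}[Returns to compact sets are rare]\label{lem:rare}
Suppose that every limit point in $X$ of the orbit of $z$ lies on an escaping singular orbit. Then for each compact $Q\subset X$, the set $\{n:f^n(z)\in Q\}$ has density zero.
\end{lem}

\begin{proof}
Only finitely many points of escaping singular orbits lie in $Q$. Choose $k$ such that their orbits stay outside $Q$ from time $k$ on, and let $m>k$. If $n$ is large and $f^n(z)\in Q$, then $f^n(z)$ is so close to one of these points that $f^{n+j}(z)\notin Q$ for $k\le j\le m$. So the upper density is at most $k/m$, and $m$ is arbitrary.
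\end{proof}

\begin{lem}[Orbits that leave the postsingular set]\label{lem:radial}
Let $\nu$ be a Beltrami coefficient supported on the Julia set $J(f)$, with $f^*\nu=\nu$ and $|\nu|\in\{0,1\}$. Then $\nu=0$ at almost every point whose orbit has a limit point in $X\setminus P$.
\end{lem}

\begin{proof}
Otherwise there is a Lebesgue point $z\in J(f)$ of $\nu$ with $|\nu(z)|=1$ and $f^{n_k}(z)\to y\in X\setminus P$. Let $D$ be a disc about $y$ whose double lies in $X\setminus P$. Let $\eta_k$ be the inverse branch of $f^{n_k}$ on that double which takes $f^{n_k}(z)$ to $z$. By Koebe's theorem the $\eta_k$ have bounded distortion on $D$, and $\eta_k(D)$ shrinks to $z$ because $z\in J(f)$. So $\nu\circ\eta_k\to\nu(z)$ in measure on $D$. A subsequence of $\eta_k'/|\eta_k'(y)|$ converges to a nonvanishing holomorphic function. Since $\nu=\eta_k^*\nu$, it follows that $\nu$ agrees almost everywhere on $D$ with a continuous function of modulus one.

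As $y\in J(f)$, the disc $D$ contains a repelling periodic point, say of period $p$ and multiplier $\lambda$. Let $\Lambda\colon\C\to X$ be its linearizing map, so that $\Lambda(\lambda\zeta)=f^p(\Lambda(\zeta))$. The coefficient $\Lambda^*\nu$ is continuous at $0$ and invariant under $\zeta\mapsto\lambda\zeta$, so it is constant.

Any two noncritical points in a fibre of $\Lambda$ are related by a local conformal map $\gamma$ with $\Lambda\circ\gamma=\Lambda$. It preserves $\Lambda^*\nu$, so $\gamma'$ is real, and hence constant. Thus $\gamma$ is affine and $\Lambda\circ\gamma=\Lambda$ on $\C$, which forces $\gamma'=\pm1$. Therefore a fibre without critical points consists of at most two cosets of the discrete group $T$ of periods of $\Lambda$.

The functional equation gives $\lambda T\subset T$, so $T$ has finite index in $\lambda^{-1}T$. Hence, for all but countably many $w$, the set
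\[ f^{-p}(w)\cap\Lambda(\C)=\Lambda\bigl(\lambda^{-1}\Lambda^{-1}(w)\bigr) \]
is finite. But $\Lambda$ omits at most one value and $f^p$ is transcendental, so this contradicts Picard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
\emph{Pulling back.} The map $\theta_0$ of Lemma \ref{lem:initial} is isotopic to $\psi$ relative to $S(f)$. So it lifts to a symmetric map $\theta_1$ with $g\circ\theta_1=\theta_0\circ f$, equal to $\phi$ on the critical points. For $x\in P$, the points $\theta_1(x)$ and $h(x)$ lie in the closure of the same lap of $g$ and have the same image. Hence $\theta_1=\theta_0$ on $P$, and these maps are isotopic relative to $P$. Lifting this isotopy repeatedly gives symmetric maps $\theta_n$ with
\[ g\circ\theta_{n+1}=\theta_n\circ f,\qquad \theta_{n+1}=\theta_n\ \text{ on }f^{-n}(P). \]
Their dilatations satisfy $|\mu_n|=|\mu_0\circ f^n|$ almost everywhere. They are thus uniformly quasiconformal, and they all agree with $h$ on $P$.

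\emph{Averaging.} Let $E$ be the set of points that are attracted to an attracting cycle or satisfy the hypothesis of Lemma \ref{lem:rare}. By Lemmas \ref{lem:initial} and \ref{lem:rare},
\[ \frac1m\sum_{n<m}|\mu_n(z)|\to0\qquad\text{for almost every }z\in E. \]
Integrating against spherical area, we find a subsequence along which $\mu_n\to0$ in $L^2(E)$. Passing to a further subsequence, we may assume that $\theta_n\to\theta$ and $\theta_{n+1}\to\tilde\theta$. Both limits are symmetric and quasiconformal, and $g\circ\tilde\theta=\theta\circ f$.

The derivatives $\partial\theta_n$ are locally bounded in $L^2$. So $\bar\partial\theta_n=\mu_n\,\partial\theta_n$ tends to $0$ in $L^1$ on compact subsets of $E$. It also converges weakly in $L^2_{\rm loc}$ to $\bar\partial\theta$. Thus the dilatation $\mu$ of $\theta$ vanishes almost everywhere on $E$.

\emph{The remaining points.} The map $f$ has no wandering domains \cite{EL,Ke} and no parabolic cycles. A rotation domain would have its boundary in $P\subset\Gamma$, so it would contain a component of $X\setminus\Gamma$. By symmetry $f$ would be injective on both components, which is impossible. So every orbit in the Fatou set tends to an attracting cycle or to the ends. That is, $E$ contains the Fatou set.

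The maps $\theta$ and $\tilde\theta$ agree on the closure of $\bigcup_nf^{-n}(P)$, which contains $J(f)$ by Montel's theorem. Their dilatations therefore agree almost everywhere on $J(f)$, and so $f^*\mu=\mu$. Put $\nu=\mu/|\mu|$ where $\mu\ne0$, and $\nu=0$ elsewhere.

By Lemma \ref{lem:radial}, almost every $z$ with $\nu(z)\ne0$ has all its limit points in $P$ or at the ends. Since $z\notin E$, it has a limit point in $K$. The compact set $K$ is forward invariant and has positive distance from the rest of $P$. If the orbit left a small neighbourhood of $K$ infinitely often, the exit points would accumulate in $X\setminus P$. So the orbit converges to $K$. By Theorem \ref{thm:lf}, applied to $\hat f$ or $f|_{S^1}$, we conclude that $\nu=0$ almost everywhere.

Hence $\theta$ is conformal, and so is $\tilde\theta$. They belong to $G$ and agree with $h$ on $P$, so they are equal.
\end{proof}

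\section{A local parameter space}\label{sec:parameter}

Fix $f\in\cS$ with $S(f)=\{s_1,\dots,s_q\}$. Choose smooth real bump functions $\chi_j$ with small disjoint supports, invariant under reflection in $\Gamma$, with $\chi_j=1$ near $s_j$. For small $v\in\C^q$, put
\[ \psi_v(z)=z+\sum_jv_j\chi_j(z)\qquad\text{or}\qquad \psi_v(z)=z\exp\Bigl(i\sum_jv_j\chi_j(z)\Bigr) \]
in case (i) or (ii), respectively. Let $\phi_v$ be the quasiconformal map fixing $0,1,\infty$ with the same dilatation as $\psi_v\circ f$. For $B$ near the identity in the complexification of $G$, write $u=(v,B)$ and
\[ \psi_u=\psi_v,\qquad\phi_u=B\circ\phi_v,\qquad f_u=\psi_u\circ f\circ\phi_u^{-1}. \]
Then $f_u(z)$ is holomorphic in $(u,z)$ \cite[\S3]{EL}. The points $\phi_u(z)$, among them the critical points of $f_u$, are holomorphic in $u$. So are the singular values $s_j(u)=\psi_u(s_j)$.

Let $U_0$ be a small ball about $(0,\id)$ in $\R^q\times G$. For $u\in U_0$, the maps $\phi_u,\psi_u$ are symmetric and $f_u\in\cS$. The map $f_u$ determines $u$. Its singular values give $v$, and $B$ is then determined because all $f_{(v,\id)}$ are injective on a fixed disc. Being trapped is an open condition on a point and the parameter together, since \eqref{eq:EL} holds with $r$ independent of $u$.

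\begin{lem}[The family contains all deformations]\label{lem:universal}
Let $(g_\lambda)$ be a continuous family in $\cS$ over a locally connected metrizable space. Then $\#S(g_\lambda)$ is lower semicontinuous.

Suppose also that $\#S(g_\lambda)\le q$ for all $\lambda$, and that $g_{\lambda_0}=f_{u_0}$ with $u_0\in U_0$. Then $g_\lambda=f_{u(\lambda)}$ near $\lambda_0$, where $u(\lambda)\in U_0$ is continuous.
\end{lem}

\begin{proof}
Let $\lambda_k\to\lambda$, and suppose that a disc contains no singular value of any $g_{\lambda_k}$. By Koebe's theorem, each local inverse of $g_\lambda$ at a point of this disc is a limit of inverse branches of the $g_{\lambda_k}$, and extends to the whole disc. So the disc contains no singular value of $g_\lambda$. This proves the first claim. It also shows that $S(g_\lambda)=\psi_{v(\lambda)}(S(f))$ near $\lambda_0$, with $v(\lambda)$ real and continuous.

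Over $X\setminus S(f)$, each map $p_\lambda=\psi_{v(\lambda)}^{-1}\circ g_\lambda$ is a connected covering. Choose $y\in\Gamma\setminus S(f)$ and preimages $x_\lambda\in\Gamma$ depending continuously on $\lambda$. The lift at $x_\lambda$ of a fixed loop at $y$ depends continuously on $\lambda$. Whether it closes up is locally constant in $\lambda$, because solutions of $p_\lambda(x)=y$ are locally unique. So, on a connected neighbourhood of $\lambda_0$, all these coverings define the same subgroup of $\pi_1(X\setminus S(f),y)$.

Let $\Phi_\lambda$ be the isomorphism of coverings with $p_\lambda\circ\Phi_\lambda=p_{\lambda_0}$ and $\Phi_\lambda(x_{\lambda_0})=x_\lambda$. It is continuous in $\lambda$, and by uniqueness it commutes with reflection. The map $B_\lambda=\Phi_\lambda\circ\phi_{u_0}\circ\phi_{v(\lambda)}^{-1}$ satisfies $g_\lambda\circ B_\lambda=f_{(v(\lambda),\id)}$. It is holomorphic and injective off a discrete subset of $X$, so it is a M\"obius map. It preserves $\Gamma$ and the set of essential singularities, and $B_{\lambda_0}\in G$. By continuity $B_\lambda\in G$, and we take $u(\lambda)=(v(\lambda),B_\lambda)$.
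\end{proof}

The lemma applies to the family of all holomorphic maps $\psi\circ f_u\circ\phi^{-1}$ with $\psi,\phi$ symmetric and quasiconformal. This family is parametrized by the dilatation of $\psi$, in the supremum norm, and by two normalizations in $G$. So if $\psi$ and $\phi$ are near the identity and have small dilatation, such a map equals $f_w$ for some $w$ near $u$.

\begin{lem}[Removing parabolic cycles]\label{lem:regular}
If the number of trapped singular values is constant on an open set $U\subset U_0$, then $f_u$ is regular for all $u\in U$.
\end{lem}

\begin{proof}
Suppose that $f_u$ has a parabolic point $a$ of period $p$. A singular orbit converges to its cycle along $\Gamma$. So, in a suitable symmetric coordinate $\zeta$ at $a$,
\[ f_u^p(\zeta)=\pm\zeta\bigl(1-b\zeta^m+O(\zeta^{m+1})\bigr),\qquad b>0, \]
where $m$ is even if the sign is negative. Let $y\in\Gamma$ be a point of the basin with $\zeta(y)$ small and positive.

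Choose a rational vector field, invariant under reflection, which vanishes at the ends of $X$ and has its only pole at $y$. We require that it agree up to order $m+1$ with $-\zeta\,\partial_\zeta$ at $a$, and with $0$ at the other points of the cycle. Cut it off symmetrically, well inside a small disc $\Delta$ about $y$. Let $\Psi_\delta$ be the resulting flow, and put $F_\delta=\Psi_\delta\circ f_u$. Uniformly for small $\delta\ge0$,
\[ F_\delta^p(\zeta)=\pm e^{-\delta}\zeta\bigl(1-b\zeta^m+O(\zeta^{m+1})\bigr). \]
So a fixed small sector $\{0<|\zeta|<\varepsilon,\ |\arg\zeta|<\pi/(4m)\}$, together with its negative if the sign is negative, is mapped into itself by every $F_\delta^p$.

The orbit of $y$ enters this sector. If first $\Delta$ and then $\delta$ are small enough, no $F_\delta$-orbit meets $\Delta$ twice. Hence $F_\delta$ preserves a symmetric conformal structure of dilatation $O(\delta)$. Straightening gives a holomorphic map, which is $f_w$ for some $w$ near $u$ by the observation before the lemma. For $\delta>0$ it has a new attracting cycle. This cycle attracts a singular value, while the previously trapped values still escape or tend to the continuations of their old cycles. This contradicts the hypothesis.

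Finally, suppose that a circle map $f_u|_{S^1}$ has no periodic point. As it has no wandering intervals, it is conjugate to an irrational rotation. Composing with a rotation by a small angle $\beta>0$ strictly increases the rotation number. The least $\beta$ at which a given nearby rational is attained gives a parabolic cycle. By Lemma \ref{lem:universal} this happens in $U$, which we have just excluded.
\end{proof}

\section{Density of hyperbolicity}\label{sec:density}

Below, $M$ is a connected, simply connected real-analytic submanifold of $U_0$. To \emph{cut} $M$ is to replace it by such a submanifold of codimension at most one in $M$. To \emph{shrink} $M$ is to do so with codimension zero; this is not counted as a cut. One cut makes any given analytic function constant.

\begin{lem}[Changes of sign]\label{lem:sign}
If an analytic function $\rho\colon M\to\R$ takes both signs, then $\rho\equiv0$ after one cut.
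\end{lem}

\begin{proof}
The closures of $\{\rho>0\}$ and $\{\rho<0\}$ cover $M$, so their intersection $Y$ is nonempty. Choose $y\in Y$ at which the order $k$ of vanishing of $\rho$ is least. Some partial derivative of order $k-1$ vanishes on $Y$ and has nonzero gradient at $y$. So, near $y$, the set $Y$ lies in an analytic hypersurface. Since $Y$ separates every small ball about $y$, it contains a piece of this hypersurface.
\end{proof}

\begin{lem}[Attracted singular values]\label{lem:attract}
Suppose that an attracting cycle persists on $M$ and attracts the same $k$ singular values throughout. After at most $k$ cuts, any two maps $f_u,f_w$ with $u,w\in M$ have a symmetric conformal conjugacy near the cycle. It takes $f_u^n(s(u))$ to $f_w^n(s(w))$ for each of these values $s$ and all large $n$.
\end{lem}

\begin{proof}
Shrink $M$ so that the local degrees along the cycle are constant. There are then real K\oe nigs or B\"ottcher coordinates near the cycle, analytic in $u$. Choose an iterate of each of the $k$ values in their domain, shrinking again if necessary, and let $e_1(u),\dots,e_k(u)$ be its coordinate.

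In the superattracting case, cut to make every $e_j$ constant. Otherwise we may assume that one $e_j$ is already constant. Indeed, either all of them vanish identically, or we can shrink $M$ and rescale the linearizing coordinate. Cut to make the multiplier and the other $k-1$ functions constant. In both cases the conjugacy is the identity in these coordinates.
\end{proof}

\begin{lem}[Escaping singular values]\label{lem:escape}
Suppose that a singular value $s$ escapes throughout $M$. After one cut, $\log|f_w^n(s(w))|\asymp\log|f_u^n(s(u))|$ as $n\to\infty$, for all $u,w\in M$.
\end{lem}

\begin{proof}
Fix $u_0\in M$, and write $L_u^\sigma=L^\sigma_{f_u}$. These functions extend holomorphically to complex $u$ near $u_0$, where they still have positive real part and satisfy \eqref{eq:EL}.

For $x$ near an escaping end, write $f_{u_0}^n(x)=\sigma_ne^{t_n}$ with $\sigma_n=\pm1$. Let $D_n$ be the closed disc of radius $t_n/2$ about $t_n$. We have $L_{u_0}^{\sigma_n}(t_{n+1})=t_n$. By the Schwarz lemma, there is a complex neighbourhood $W$ of $u_0$, independent of $x$ and $n$, on which
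\[ |L_u^{\sigma_n}(t_{n+1})-t_n|\le t_n/4 . \]
If $|x|$ is large, then \eqref{eq:EL} gives $|(L_u^{\sigma_n})'|\le16\pi/t_{n+1}\le\frac12$ on $D_{n+1}$. So $L_u^{\sigma_n}(D_{n+1})$ lies within $8\pi$ of $L_u^{\sigma_n}(t_{n+1})$, and hence in $D_n$. Therefore
\[ \eta(u,x)=\lim_{n\to\infty}L_u^{\sigma_0}\circ\dots\circ L_u^{\sigma_{n-1}}(t_n) \]
exists uniformly. It is holomorphic in $u\in W$, real for real $u$, and continuous in $x$, and $\eta(u_0,x)=\log|x|$. For real $u$, the point $y=\sigma_0e^{\eta(u,x)}$ satisfies $\log|f_u^n(y)|\in D_n$ for all $n$.

Put $x^*=f_{u_0}^m(s(u_0))$ with $m$ large. Shrink $M$ around $u_0$ so that it lies in $W$ and $f_u^m(s(u))$ keeps its sign. It suffices to find $x$ near $x^*$ and a cut after which
\[ \rho_x(u)=\log|f_u^m(s(u))|-\eta(u,x) \]
vanishes identically. If $\rho_{x^*}\equiv0$, we are done. Otherwise $\rho_{x^*}(u_1)\ne0$ for some $u_1\in M$. A small change of $x$ preserves the sign of $\rho_x(u_1)$, and can give $\rho_x(u_0)=\log|x^*/x|$ the opposite sign. Now apply Lemma \ref{lem:sign}.
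\end{proof}

\begin{thm}[Density in the local parameter space]\label{thm:local}
The real-hyperbolic parameters are open and dense in $U_0$.
\end{thm}

\begin{proof}
Openness was noted in Section \ref{sec:parameter}. In a given open subset of $U_0$, choose a parameter with the largest number of trapped singular values. On a small ball $U$ about it, the same singular values escape, the same ones are attracted to the continuation of each cycle, and the others are free. All $f_u$ with $u\in U$ are regular by Lemma \ref{lem:regular}. Suppose, for a contradiction, that some singular value is free.

\emph{Step 1: cutting.} Start with $M=U$. Use $\dim G$ cuts to make $\dim G$ distinct points of $O(f_u)$ independent of $u$. Then apply Lemmas \ref{lem:attract} and \ref{lem:escape}, using at most one cut for each trapped singular value.

We view the points of $Z(f_u)$ as analytic functions of $u\in M$, and call them \emph{marked points}. Two of them \emph{cross} if their difference takes both signs. A free singular value is \emph{caught} if a point of its orbit is identically equal to a critical point. As long as some point on the orbit of an uncaught free value crosses a critical point, use Lemma \ref{lem:sign} to catch that value by one cut. When this process stops, shrink $M$ so that, on each caught orbit, the finitely many points before the critical point cross no critical point.

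The orbit of a caught value passes through a critical point to a free singular value. These transitions cannot form a loop, since a cycle containing a critical point is attracting. So the orbit of every caught value runs into an uncaught one. It follows that no free point of $O(f_u)$ crosses a critical point. It also follows that some free value is uncaught. We have thus made at most $\dim G+q-1$ cuts, and $\dim M\ge1$.

\emph{Step 2: two matched maps.} Call $u\in M$ \emph{generic} if marked points that agree at $u$ agree identically. There are countably many marked points, so generic parameters are dense by Baire's theorem. Fix a generic $u$, and a generic $w\ne u$ close to it. Then $h(x(u))=x(w)$, for $x$ marked, defines a bijection $Z(f_u)\to Z(f_w)$. With $\phi=\phi_w\circ\phi_u^{-1}$ and $\psi=\psi_w\circ\psi_u^{-1}$, all conditions of Definition \ref{def:matched} hold once we show that $h$ is increasing.

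Consider first $C(f_u)$ together with the trapped points of $O(f_u)$. This set accumulates only at attracting cycles and at ends of $\R$. Near a cycle, $h$ is increasing by Lemma \ref{lem:attract}. Near an end, the set consists either of critical points, where $h=\phi$, or of escaping points. The order of the latter is preserved by \eqref{eq:separate} and Lemma \ref{lem:escape}. Only finitely many comparisons remain, and they persist when $w$ is close to $u$.

A free point of $O(f_u)$ never meets a trapped point of $O(f_u)$ or an attracting cycle as the parameter varies in $M$. It does not cross a critical point either. By genericity, it therefore has the same position relative to all these points at $u$ and at $w$.

Finally, let $x(u)<y(u)$ be free points of $O(f_u)$. By Lemma \ref{lem:homterval}, there is a first $n$ for which $f_u^n([x(u),y(u)])$ meets $C(f_u)$. At time $n$, the order of the two iterates is determined by their positions relative to $C(f_u)$, so it is the same at $w$. At each earlier time the two iterates lie in a common lap, and they lie in the corresponding lap at $w$. Hence $x(w)<y(w)$.

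\emph{Step 3: rigidity.} By Theorem \ref{thm:rigidity}, an element of $G$ that agrees with $h$ on $O(f_u)$ conjugates $f_u$ to $f_w$. By our first cuts it fixes $\dim G$ points of $\Gamma$, so it is the identity. Thus $f_u=f_w$, contradicting $u\ne w$.
\end{proof}

Theorem \ref{thm:perturb} follows, since $\phi_u$ and $\psi_u$ tend to the identity as $u\to(0,\id)$.

\begin{proof}[Proof of Theorem \ref{thm:families}]
The function $\#S(f_\lambda)$ is bounded and lower semicontinuous. So it is locally constant at a dense set of points $\lambda_0\in N$. Fix one, put $q=\#S(f_{\lambda_0})\le n$, and construct $U_0$ for $f_{\lambda_0}$. By Lemma \ref{lem:universal}, for $(\lambda,A)$ near $(\lambda_0,\id)$ in $N\times G$, the map $A\circ f_\lambda\circ A^{-1}$ has a parameter $u(\lambda,A)\in U_0$ which varies continuously.

This assignment is locally injective. Indeed, if $u(\lambda,A)=u(\lambda',A')$, then $\lambda=\lambda'$ by hypothesis, and $A^{-1}\circ A'$ commutes with $f_\lambda$. Being close to the identity, it fixes each singular value. So it fixes $O(f_\lambda)$ pointwise and is the identity.

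Since $q\le n$, invariance of domain shows that $q=n$ and that the assignment is open. Thus $N'$ is dense, and it is open by semicontinuity. The argument applies at every point of $N'$, and real-hyperbolicity is invariant under conjugation by $G$. The result now follows from Theorem \ref{thm:local}.
\end{proof}

\begin{thebibliography}{CDKS}
\small
\bibitem[BR]{BR} W. Bergweiler and L. Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370.
\bibitem[BF]{BF} B. Branner and N. Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.
\bibitem[CDKS]{CDKS} T. Clark, K. Drach, O. Kozlovski and S. van Strien, \emph{The dynamics of complex box mappings}, Arnold Math. J. 8 (2022).
\bibitem[CS1]{CS1} T. Clark and S. van Strien, \emph{Quasisymmetric rigidity in one-dimensional dynamics}, arXiv:1805.09284.
\bibitem[CS2]{CS2} T. Clark and S. van Strien, \emph{Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds}, arXiv:2304.00883.
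\bibitem[CST]{CST} T. Clark, S. van Strien and S. Trejo, \emph{Complex bounds for real maps}, Comm. Math. Phys. 355 (2017).
\bibitem[EL]{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992).
\bibitem[GS]{GS} J. Graczyk and G. \'Swi\k{a}tek, \emph{Generic hyperbolicity in the logistic family}, Ann. of Math. 146 (1997).
\bibitem[Ke]{Ke} L. Keen, \emph{Dynamics of holomorphic self-maps of $\C^*$}, in Holomorphic functions and moduli I, Springer, 1988.
\bibitem[KSS1]{KSS1} O. Kozlovski, W. Shen and S. van Strien, \emph{Rigidity for real polynomials}, Ann. of Math. 165 (2007).
\bibitem[KSS2]{KSS2} O. Kozlovski, W. Shen and S. van Strien, \emph{Density of hyperbolicity in dimension one}, Ann. of Math. 166 (2007).
\bibitem[KS]{KS} O. Kozlovski and S. van Strien, \emph{Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials}, Proc. London Math. Soc. 99 (2009).
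\bibitem[Ly]{Ly} M. Lyubich, \emph{Dynamics of quadratic polynomials, I--II}, Acta Math. 178 (1997).
\bibitem[MR]{MR} V. Mayer and L. Rempe, \emph{Rigidity and absence of line fields for meromorphic and Ahlfors islands maps}, Ergodic Theory Dynam. Systems 32 (2012).
\bibitem[Mc]{Mc} C. McMullen, \emph{Complex dynamics and renormalization}, Princeton University Press, 1994.
\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
\bibitem[Re]{Re} L. Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. 203 (2009).
\bibitem[RS0]{RS0} L. Rempe and S. van Strien, \emph{Absence of line fields and Ma\~n\'e's theorem for nonrecurrent transcendental functions}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[RS]{RS} L. Rempe-Gillen and S. van Strien, \emph{Density of hyperbolicity for classes of real transcendental entire functions and circle maps}, Duke Math. J. 164 (2015); arXiv:1005.4627.
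\bibitem[Sh]{Sh} W. Shen, \emph{On the measurable dynamics of real rational functions}, Ergodic Theory Dynam. Systems 23 (2003).
\bibitem[Shi]{Shi} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).
\bibitem[SV]{SV} S. van Strien and E. Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. 17 (2004).
\end{thebibliography}

\end{document}
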